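\documentclass[twocolumn,aps,floatfix,pra]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Exact constraints on criticality in the Bose-Hubbard model with three-body repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the attractive Bose-Hubbard chain with on-site three-body repulsion $W$ at unit filling. We prove that the particles are paired below an explicit tunneling for every $W>3|U|/2$, and that pairing is impossible for $U\ge0$. Near $W=5|U|/2$ we obtain the boundary of the homogeneous pair superfluid in closed form and show that it is not an Ising transition. Within the low-energy field theory, the fidelity exponent $\gamma/\nu$, reported to vary with $W$ between $2.11$ and $2.23$, cannot exceed $2$. It equals $2$ both at the continuous transition and in phase coexistence, and we derive the form of the $W$-dependent factors that accompany this power.
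\end{abstract}
\maketitle

\section{Introduction}

Optical lattices give access to Hubbard models in which interactions among more than two atoms matter \cite{Bloch,Dutta}. Fast three-body loss, for instance, suppresses triple occupation and stabilizes bosons with two-body attraction \cite{Daley,Mark}. Such bosons form a pair superfluid (PSF) at weak tunneling and a single-particle superfluid (SF) at strong tunneling \cite{Daley,Diehl,Lee,Bonnes}.

In one dimension the PSF-SF transition is usually described as an Ising critical point on top of a Luttinger liquid, with central charge ${\cal C}=3/2$. Numerical work on related chains supports this picture \cite{Ejima,Singh}. Sowi\'nski {\it et al.}~\cite{Sowinski} replaced the constraint by a finite repulsion $W$. From chains of up to 12 sites they found that the peak of the fidelity susceptibility grows as $L^{\gamma/\nu}$, with $\nu=1$ and $\gamma$ rising from $2.11$ to $2.23$ as $W$ is lowered. Their fitted central charge also depended on $W$. They suggested a line of fixed points, and left open whether the transition changes its nature at small $W$.

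The closest analytical work concerns an Ising critical point coupled to a phonon. Sitte {\it et al.}~\cite{Sitte} derived its one-loop flow. Alberton {\it et al.}~\cite{Alberton} showed that the flow ends in phase separation when the Ising mode is faster than the phonon. At equal velocities there is a one-loop fixed line, which they expected to disappear at two loops. These papers do not treat the fidelity, and we know of no rigorous result on pairing in the lattice model.

In this article we treat the problem analytically. Sections \ref{WL} and \ref{Rep} contain proofs that the paired and unpaired regimes both exist at arbitrary system size. Section \ref{SC} uses a controlled expansion to show that the transition bounding the PSF does change its nature with $W$. Section \ref{FT} determines the large-$L$ behavior of the fidelity susceptibility within field theory. There we also find a duality that forces the two-loop term of Ref.~\cite{Alberton} to vanish.

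\section{The Model}

We consider an open chain of $L$ sites with
\begin{align}
H&=-JT+\sum_i\left[U\binom{n_i}{2}+W\binom{n_i}{3}\right],\label{H}\\
T&=\sum_{i=1}^{L-1}\big(a_i^\dagger a_{i+1}+a_{i+1}^\dagger a_i\big),\nonumber
\end{align}
where $n_i=a_i^\dagger a_i$ and $J>0$. The hard-core model is $W=\infty$. Except in Sec.~\ref{Rep}, we take $U<0$ and set $|U|=1$.

By the Perron-Frobenius theorem, the ground state $\Omega_N$ with $N$ particles is unique and has positive Fock amplitudes. Its energy is $E_N$, and $\rho=N/L$ is the filling. Pairing is measured by the gap
\begin{equation}
\Delta_N=2E_{N+1}-E_N-E_{N+2}
\end{equation}
and by the correlations $G_{ij}=\langle a_i^\dagger a_j\rangle$ and $P_{ij}=\langle a_i^{\dagger2}a_j^2\rangle$. In the PSF, $\Delta_N$ stays positive for even $N$, and $G$ decays exponentially while $P$ decays algebraically. The fidelity susceptibility $\chi$ is defined at $N=L$ by
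\begin{equation}
|\langle\Omega(J)|\Omega(J+dJ)\rangle|=1-\tfrac12\chi\,dJ^2+\dots
\end{equation}

\section{World-line approach}\label{WL}

The pair liquid has no neutral gap, so the usual stability theorems for gapped phases do not apply. Instead we isolate one world line, sum over everything else, and bound that sum variationally. This strategy is due to Aizenman {\it et al.}~\cite{ALSSY} and to Grover \cite{Grover}, who proved the charge and spin gaps of Fermi-Hubbard models with it. Two further points must be handled here. The occupations are unbounded, and $N$ must be kept fixed because the system may phase separate.

Adding $N/2$ to $H$ leaves $\Delta_N$ unchanged and turns the on-site energy into
\begin{equation}
\epsilon(n)=W\binom n3-\frac{n(n-2)}2 .
\end{equation}
For $W>3/2$ it is nonnegative, with $\epsilon(0)=\epsilon(2)=0$ and $\epsilon(1)=1/2$. We take $N\le L$ even, $W>3/2$, and
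\begin{equation}
J<J_0(W)=\frac{2W-3}{32W+20}\le\frac1{16}.\label{J0}
\end{equation}

We begin with the cost of adding a pair to $M\le L$ particles, $M$ even. Let $N_n$ count the sites with occupation $n$. A Fock state made of pairs gives $E_M\le0$. Since $\langle T\rangle\le2M$, it follows that $\langle N_1\rangle\le4JL$. The condition $M\le L$ implies $2N_0+N_1\ge L$, so $\langle N_0\rangle\ge L(1-4J)/2$.

Let $\Pi_i$ project on $n_i=0$. The trial state $|2\rangle\langle0|_i\,\Omega_M$ has squared norm $\langle\Pi_i\rangle$ and energy expectation
\begin{equation}
\langle\Pi_iH\Pi_i\rangle=E_M\langle\Pi_i\rangle+J\langle\Pi_iT(1-\Pi_i)\rangle .\nonumber
\end{equation}
A hop empties at most one site and $\Omega_M$ is positive. Hence the last terms sum over $i$ to at most $J\langle T\rangle$, and
\begin{equation}
E_{M+2}-E_M\le\frac{4J}{1-4J}\le6J.\label{add}
\end{equation}

Next we freeze a set $S$ of sites at odd occupations $n_s$. We need two cases: $|S|$ even with $N$ particles in total, and $|S|$ odd with $N+1$. In both, the other sites hold an even number $M$ of particles. Put $N'=N$ in the first case, and let $N'$ be either $N$ or $N+2$ in the second.

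Starting from the ground state of the unfrozen sites, we build an $N'$-particle state by adding $(N'-M)/2$ pairs. Up to $|S|$ of them fit on $S$ at no cost. At most $\sum_s(n_s-1)/2$ remain, and these are added using Eq.~\eqref{add}. The frozen Hamiltonian $H_S$, which is $H$ projected on the prescribed occupations, therefore obeys
\begin{equation}
H_S\ge E_{N'}+\sum_{s\in S}m_{n_s},\quad m_n=\epsilon(n)-3J(n-1).\label{frozen}
\end{equation}
Here $m_1=1/2$, $m_3=W-3/2-6J>0$, and $m_n\ge\binom n3m_3$ for $n\ge3$.

Now consider
\begin{equation}
C_{ij}(\tau)=\langle\Omega_N|a_i\,e^{-\tau(H-E_N)}a_j^\dagger|\Omega_N\rangle,\quad\tau\ge0.
\end{equation}
We generate $\Omega_N$ by applying $e^{-\beta(H-E_N)}$ to a Fock state $\Phi$ made of pairs, and expand in $J$. Each hop flips the parity of two sites, and each of $a_i$ and $a_j^\dagger$ flips the parity of one. The time intervals on which a site is odd are thus joined by hops into closed loops and exactly one open line $\Gamma$. This line runs from $(j,0)$ to $(i,\tau)$ and may go forward or backward in time.

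Fix $\Gamma$, including the odd occupation on each of its vertical segments, and sum over all histories that contain it. Between consecutive events on $\Gamma$ the sum gives $e^{-t(H_S-E_N)}$, where $S$ is the set of sites occupied by $\Gamma$. The number $|S|$ is odd at times between $0$ and $\tau$ and even otherwise, so Eq.~\eqref{frozen} applies.

A hop joining segments with occupations $n$ and $n'$ has norm $J\sqrt{(n+1)(n'+1)}$ if $\Gamma$ keeps its direction in time. It has norm $J\sqrt{2nn'+n+n'}$ if $\Gamma$ turns back. Both are at most $Jw_nw_{n'}$, where $w_n^2=(3n+1)/2$. Each end of $\Gamma$ contributes at most $w_n$. A line with $k$ hops and segment lengths $t_0,\dots,t_k$ therefore has weight at most
\begin{equation}
e^{-\tau(E'-E_N)}J^k\prod_{l=0}^kw_{n_l}^2e^{-m_{n_l}t_l},\label{weight}
\end{equation}
with $E'=\max(E_N,E_{N+2})$.

This bound is uniform in $\beta$ and, as shown below, summable. We may thus let $\beta\to\infty$ line by line. The evolution before and after $\Gamma$ then projects $\Phi$ on $\Omega_N$, and the overlap $|\langle\Phi|\Omega_N\rangle|^2$ cancels against the normalization.

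Dropping the self-avoidance of $\Gamma$ and allowing two directions for each hop, we find
\begin{align}
e^{\tau(E'-E_N)}C_{ij}(\tau)&\le\sum_{k\ge|i-j|}(2J)^kh^{*(k+1)}(\tau),\label{conv}\\
h(t)&=\sum_{n\ \rm odd}w_n^2e^{-m_n|t|},\nonumber
\end{align}
where $*$ denotes convolution on the real line. The sum of $w_n^2/\binom n3$ over odd $n\ge3$ is $12\ln2-3/2<7$. Hence
\begin{equation}
2J\|h\|_1\le q\equiv16J+\frac{28J}{W-3/2-6J},
\end{equation}
and Eq.~\eqref{J0} ensures $q<1$.

Because $m_n$ grows as $n^3$, the norm $\|h\|_{4/3}$ is finite. Young's inequality gives $h^{*(k+1)}\le\|h\|_{4/3}^4\|h\|_1^{k-3}$ for $k\ge3$. At $\tau=0$, Eq.~\eqref{conv} then bounds $G_{ij}$ by a geometric series.

For the gap, let $m=\min(1/2,m_3)$ and $0\le\delta<m$. Then
\begin{equation}
2J\int h(t)e^{\delta t}dt\le\frac{q}{1-\delta^2/m^2}.\nonumber
\end{equation}
So $e^{\tau(E'-E_N+\delta)}C_{ii}(\tau)$ is integrable whenever $\delta<m\sqrt{1-q}$. On the other hand, $C_{ii}(\tau)\ge|\langle\Omega_{N+1}|a_i^\dagger|\Omega_N\rangle|^2e^{-\tau(E_{N+1}-E_N)}$, and this overlap is positive. Therefore $E_{N+1}\ge E'+\delta$, and we have proved the following.

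{\it For $W>3/2$, $J<J_0(W)$, every $L$ and every even $N\le L$,}
\begin{equation}
\Delta_N\ge2m\sqrt{1-q},\qquad G_{ij}\le B\,q^{|i-j|}\quad(|i-j|\ge3),\label{thm1}
\end{equation}
{\it where $B$ depends only on $J$ and $W$.}

In the hard-core model this reads $\Delta_N\ge\sqrt{1-16J}$. The PSF-SF transition cannot occur below $J_0$, which equals $5/148$, $1/20$ and $1/16$ for $W=4$, $10$ and $\infty$. The finite-size estimates for these cases are $0.16$, $0.18$ and $0.19$ \cite{Sowinski}.

\section{Replica approach}\label{Rep}

We now show that pairing disappears when the attraction is removed, however large $W$ is. The idea of duplicating the system and rotating the two copies comes from classical correlation inequalities \cite{Ginibre,Lebowitz,Ellis}, and has been used for quantum XY spins \cite{Benassi}. To our knowledge, the consequences below for interacting lattice bosons are new.

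Take $U>0$, $0\le W<\infty$, and two independent copies of Eq.~\eqref{H} with operators $a_i$ and $b_i$. On a given site, let $n$ and $\sigma$ be the sum and the difference of the two occupations. The on-site energy $e(\cdot)$ in Eq.~\eqref{H} is a cubic polynomial, so exactly
\begin{equation}
e(n_a)+e(n_b)=2e\!\left(\frac n2\right)+\frac14\left[U+\frac W2(n-2)\right]\sigma^2.\label{cubic}
\end{equation}
Introduce the bosons $c=(a+b)/\sqrt2$ and $d=i(a-b)/\sqrt2$. The tunneling keeps its form, $n=c^\dagger c+d^\dagger d$, and $\sigma=i(d^\dagger c-c^\dagger d)$. In the Fock basis of $c$ and $d$,
\begin{equation}
\sigma^2=-c^{\dagger2}d^2-d^{\dagger2}c^2+\text{diagonal terms}.
\end{equation}
The off-diagonal terms act only when $n\ge2$, where the bracket in Eq.~\eqref{cubic} is positive. All off-diagonal elements of the doubled Hamiltonian are therefore nonpositive.

Consider the sector with $2N$ particles and an even number of $d$ particles. This is the sector symmetric under $a\leftrightarrow b$. Any two like particles can be brought to one site and converted, so the Hamiltonian is irreducible there. Its ground state $\Psi$ is unique and has positive amplitudes.

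The state $(a_1^\dagger b_1^\dagger)^N|0\rangle=2^{-N}(c_1^{\dagger2}+d_1^{\dagger2})^N|0\rangle$ has nonnegative amplitudes, so it overlaps with $\Psi$. The projector on $N_a=N_b=N$ commutes with the Hamiltonian and preserves the sector. By uniqueness, $\Psi=\Omega_N\otimes\Omega_N$ up to a phase. The symmetrized product of $\Omega_{N+1}$ and $\Omega_{N-1}$ lies in the same sector, so $E_{N+1}+E_{N-1}>2E_N$.

Positivity of $\Psi$ also gives $\langle c_i^{\dagger2}d_j^2\rangle\ge0$. Written in terms of $a$ and $b$, this expectation equals $G_{ij}^2-P_{ij}/2$. Taking the limits $U\to0$ and $W\to\infty$ at fixed $L$ and $N$, we obtain our second statement.

{\it For $U\ge0$, $0\le W\le\infty$, and all $J$, $L$ and $N$,}
\begin{equation}
\Delta_N\le0,\qquad P_{ij}\le2G_{ij}^2.\label{thm2}
\end{equation}

The proof holds on any connected graph and in any external potential. The second inequality excludes a PSF, since exponential decay of $G$ forces exponential decay of $P$. Together, Eqs.~\eqref{thm1} and \eqref{thm2} prove that the hard-core chain at unit filling loses its pairing gap at some $U_c$ with $-16J\le U_c\le0$.

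\section{Strong-coupling approach}\label{SC}

At small $J$ the occupations $0$ and $2$ form a spin $1/2$, and second-order perturbation theory gives an XXZ chain \cite{Petrosyan,Schmidt}. The processes $|20\rangle\to|11\rangle$ and $|22\rangle\to|31\rangle,|13\rangle$ cost energies $1$ and $W-1$. Up to a chemical potential, each bond carries
\begin{equation}
J^2\left[4\Pi_{\rm s}+\left(8-\frac{12}{W-1}\right)\Pi_{22}\right],\label{xxz}
\end{equation}
where $\Pi_{\rm s}$ projects on $(|20\rangle-|02\rangle)/\sqrt2$ and $\Pi_{22}$ on $|22\rangle$. The anisotropy is $(W-4)/(W-1)$. At $W=5/2$ the chain is an isotropic ferromagnet, and the phase diagram is decided at fourth order.

We therefore put $W=5/2+sJ^2$ and let $J\to0$ at fixed $s$. After adding $4J^2N$, the Hamiltonian is $H_0-JT+J^2Y$, with
\begin{equation}
Y=\sum_i\left[4n_i+s\binom{n_i}3\right].\nonumber
\end{equation}
The on-site energies in $H_0$ are $0,\frac12,0,1,6$ for $n=0,\dots,4$. The effective Hamiltonian has the form $4J^2\sum\Pi_{\rm s}+J^4H_4+O(J^6)$, with $H_4$ of finite range.

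The first term annihilates the product states
\begin{equation}
\Phi_p=\bigotimes_i\big(\sqrt{\bar p}\,|0\rangle+\sqrt p\,|2\rangle\big),\qquad\bar p=1-p,\nonumber
\end{equation}
whose filling is $2p$. In the ground state the density of singlets is thus $O(J^2)$. As $J\to0$, every finite window becomes permutation symmetric, and the local state is a mixture of the $\Phi_p$ with arbitrary phases \cite{Hudson}. Conversely, domains of different $p$ can be joined at no cost per site. The energy per site is therefore $J^4$ times the convex envelope of $f(p)=\langle\Phi_p|H_4|\Phi_p\rangle/L$.

We evaluate $f$ on a ring. Let $R$ be the inverse of $H_0$ on its excited states, zero otherwise, and let $\psi=RT\Phi_p$. Terms containing the second-order Hamiltonian vanish on $\Phi_p$, leaving
\begin{equation}
Lf=\langle\psi|Y|\psi\rangle-\langle T\psi|R|T\psi\rangle .
\end{equation}
The vector $\psi$ is a sum of orthogonal terms, in each of which one bond is in the state
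\begin{equation}
\eta=2\sqrt{2p\bar p}\,|11\rangle+\tfrac{2\sqrt6}3\,p\,\big(|31\rangle+|13\rangle\big).
\end{equation}
One has $\|\eta\|^2=8p\bar p+\frac{16}3p^2$ and $\langle\eta|H_0|\eta\rangle=8p$. There are four contributions to $f$.

(i) $Y$ acting on the excited bond gives $64p\bar p+\frac{256+16s}3p^2$.

(ii) $Y$ acting on the other sites gives $8p\|\eta\|^2(L-2)$. A second hop on a disjoint bond gives $-8p\|\eta\|^2(L-3)$. Their sum is $8p\|\eta\|^2$.

(iii) A second hop on the same bond creates $|40\rangle$ or $|04\rangle$ with squared amplitude $\frac{32}3p^2$. The two ways of reaching $n=4$ on a given site have overlap $\bar p$. The contribution is $-\frac{32}9p^2(1+\bar p)$.

(iv) A second hop on an adjacent bond gives the states of Table~\ref{T1}. They contribute $-32p\bar p^2-\frac{3104}9p^2\bar p-\frac{7376}{63}p^3$.

\begin{table}
\begin{tabular}{c|cc}
\hline
occupations & \hspace{0.3cm}amplitude\hspace{0.3cm} & energy\\
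\hline\hline
$101$ & $4\sqrt2\,\bar p\sqrt p$ & $1$\\
$121$ & $12\sqrt2\,p\sqrt{\bar p}$ & $1$\\
$103$, $301$ & $\frac{8\sqrt6}3\,p\sqrt{\bar p}$ & $3/2$\\
$123$, $321$ & $\frac{10\sqrt6}3\,p^{3/2}$ & $3/2$\\
$303$ & $4\sqrt2\,p^{3/2}$ & $2$\\
$141$ & $\frac{16\sqrt3}3\,p^{3/2}$ & $7$\\
\hline
\end{tabular}
\caption{Components of $T\psi$ produced by hops on two adjacent bonds, summed over the two orders of the hops.}\label{T1}
\end{table}

Adding these terms, we obtain
\begin{equation}
f(p)=32p+\frac{16}3(s-38)\,p^2+\frac{11216}{63}\,p^3.\label{eos}
\end{equation}
The energy per pair $f(p)/p$ is minimal at
\begin{equation}
p_0=\frac{21}{1402}(38-s).
\end{equation}
For $0<p_0<1$ the convex envelope is linear below $p_0$ and equals $f$ above it. Unit filling means $p=1/2$, so the system is homogeneous for $s>97/21$. For smaller $s$ it contracts into a droplet of filling $2p_0$ surrounded by vacuum. Hence {\it the homogeneous PSF ends at}
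\begin{equation}
J_c(W)\simeq\sqrt{\frac{21}{97}\Big(W-\frac52\Big)}\qquad(W\to\tfrac52^+).\label{Jc}
\end{equation}

By Eq.~\eqref{thm1}, the pairing gap stays open across this line. It is the onset of phase separation, and no Ising mode becomes soft there. The transition bounding the PSF thus changes its nature as the constraint is relaxed, which answers the question left open in Ref.~\cite{Sowinski}. Liquids of dimers are known in Bose mixtures \cite{Pricoupenko,Morera}, and self-bound states of the present model have been studied in the Gutzwiller approximation \cite{Perez}. Equations \eqref{eos} and \eqref{Jc} are asymptotically exact.

\section{Field theory approach}\label{FT}

We now turn to $\chi$, making the standard assumption that long distances are described by a local field theory. Let $u(x)$ be the excess number of particles to the left of $x$. Near the PSF-SF transition the Euclidean Lagrangian is \cite{Sitte,Alberton}
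\begin{equation}
{\cal L}=\frac{(\partial_\tau u)^2}{2D}+\frac{(\partial_xu)^2}{2\kappa}+{\cal L}_0+(r+\lambda\partial_xu)\,{\cal O}.\label{L}
\end{equation}
Here ${\cal L}_0$ describes a massless Majorana fermion of velocity $v_I$, and ${\cal O}$ is its mass operator. The sound velocity is $v=\sqrt{D/\kappa}$ and the Luttinger parameter is $K=\pi\sqrt{D\kappa}$. We assume $K>2$, so that umklapp scattering is irrelevant. We also take $\lambda\ne0$, which means that the critical tunneling depends on the filling; no symmetry of Eq.~\eqref{H} forbids this. The critical line is written $\rho_c(J)$, and the dimensionless couplings are
\begin{equation}
g=\frac{\lambda^2K}{v\,v_I},\qquad y=\frac{v_I}v .
\end{equation}

Two properties of Eq.~\eqref{L} hold to all orders. First, $u$ interacts only through $\partial_xu$, so its self-energy carries a factor $k^2$. Thus $D$ is not renormalized, and $K=\pi D/v$ on every scale. Second, a uniform shift of $\partial_xu$ is equivalent to a shift of $r$. Thus $r$ and $\lambda$ are renormalized by the same factor, and $r/\lambda=\rho-\rho_c(J)$ on every scale.

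The dimensionless distance from criticality in a chain of length $L$ is then
\begin{equation}
X=\frac{rL}{v_I}=(\rho-\rho_c)\,L\sqrt{\frac g{yK}},
\end{equation}
with all couplings taken at the scale $L$. The singular part of $\chi$ is $(\partial_JX)^2$ times a function of $X$, $g$ and $y$ \cite{Venuti,Albuquerque}. Its peak value is
\begin{equation}
\chi_{\max}=L^2\left(\frac{d\rho_c}{dJ}\right)^2\frac{g}{yK}\,F(g,y),\label{master}
\end{equation}
where $F(0,y)$ is the $y$-independent constant of the free Majorana fermion.

Since $K>2$, Eq.~\eqref{master} shows that {\it no fixed point of Eq.~\eqref{L} has $\gamma/\nu>2$}. At a fixed point with $g\neq0$ and dynamical exponent $z$, one has $v\propto L^{1-z}$ and $K\propto L^{z-1}$. This requires $z\ge1$ and gives
\begin{equation}
\gamma/\nu=2/\nu=3-z.\label{z}
\end{equation}
Replacing ${\cal L}_0$ by another conformal theory does not change the bound. An exponent $2/\nu>2$ would give $\partial_xu\,{\cal O}$ the dimension $3-1/\nu<2$, making that theory unstable.

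The values in Ref.~\cite{Sowinski} therefore cannot be asymptotic exponents. Their excess over $2$ is comparable to an ordinary $1/L$ correction. The periodic critical Ising chain has $\chi=L(L-1)/32$ \cite{Damski}, whose logarithmic slope between $L=6$ and $L=12$ is $2.14$.

To find the actual growth of $\chi_{\max}$, we use the one-loop equations of Ref.~\cite{Sitte}. In our variables, with $l=\ln L$, they read
\begin{align}
\frac{d\ln y}{dl}&=\frac g{4\pi^2}\left(\frac{1-y}{1+y}\right)^2,\qquad\frac{d\ln K}{dl}=\frac g{4\pi^2},\nonumber\\
\frac{d\ln g}{dl}&=-\frac g{2\pi^2}\,\frac{1-y}{1+y}.\label{RG}
\end{align}
Equation \eqref{master} then gives the running exponent
\begin{equation}
\frac{d\ln\chi_{\max}}{d\ln L}=2-\frac{g}{\pi^2(1+y)^2}+O(g^2).\label{slope}
\end{equation}

For $y<1$ the transition is continuous and flows to $g=0$, $y=1$, where ${\cal C}=3/2$ \cite{Sitte}. Along the flow $I=gy^2/(1-y)^4$ is conserved, $K\propto y\,e^{4/(1-y)}$, and $1-y\simeq(5Il/16\pi^2)^{-1/5}$. Inserting these in Eq.~\eqref{master} yields
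\begin{equation}
\chi_{\max}\propto\frac{L^2}{(\ln L)^{4/5}}\exp\left[-4\left(\frac{5I\ln L}{16\pi^2}\right)^{1/5}\right].\label{cont}
\end{equation}
The repulsion $W$ enters through $I$ and the prefactor, but not through the power of $L$.

At $y=1$, Eqs.~\eqref{RG} have a line of fixed points, the one weak-coupling candidate for continuously varying exponents. Reference \cite{Alberton} expected a term of order $g^2$ in $dy/dl$ to remove it, since no protecting symmetry was apparent. There is, however, a duality. Set $v_I=1$ and integrate out $u$. The fermions then interact through $-\frac12V|{\cal O}(k,\omega)|^2$, with
\begin{equation}
V=\frac g\pi\,\frac{k^2}{k^2+y^2\omega^2}=\frac g\pi-\frac g\pi\,\frac{\omega^2}{\omega^2+y^{-2}k^2}.
\end{equation}
The constant $g/\pi$ is a local four-fermion term. It vanishes identically because the Majorana field has only two Grassmann components. A rotation of space-time by $90^\circ$ preserves ${\cal L}_0$ and ${\cal O}$, and maps the remaining term to the original $V$ with
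\begin{equation}
(g,y)\to(-g,1/y).
\end{equation}

With a rotation-invariant cutoff on the fermions, $\beta_y=d\ln y/dl$ must therefore satisfy $\beta_y(g,y)=-\beta_y(-g,1/y)$. Equations \eqref{RG} are consistent with this relation. At $y=1$ it makes $\beta_y$ odd in $g$, so {\it the two-loop term vanishes}. The fate of the line is decided only at three loops. If the line survives, it has $z=1+g/4\pi^2+\dots$ \cite{Sitte}, and Eq.~\eqref{z} gives exponents below $2$.

For $y>1$ the flow leads to coexistence of PSF and SF domains over a window of $J$ \cite{Alberton}. Coexistence also occurs beyond the line \eqref{Jc}, with the vacuum as one of the phases. We treat both cases together. Each liquid domain is described by the first two terms of Eq.~\eqref{L}, with $u=0$ at a wall.

At an interface between fillings $\rho_1$ and $\rho_2$, particle conservation fixes the displacement of the interface to be $x_0=(u_2-u_1)/(\rho_1-\rho_2)$. The number of particles to its left changes by $n_0=u_1+\rho_1x_0$. Moving the interface costs no energy at coexistence, so $u_1$ and $u_2$ obey independent free boundary conditions.

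The lattice could pin the interface through the operators $\cos\pi(jn_0-2kx_0)$, with integer $j$ and $k$. Their boundary dimensions are
\begin{equation}
\frac{K_1(j\rho_2-2k)^2+K_2(j\rho_1-2k)^2}{2(\rho_1-\rho_2)^2}.\nonumber
\end{equation}
All of these exceed $1$ when $K_{1,2}>2$ and both fillings are close to $1$. For a droplet, $u_2=\rho_2=0$ and only $k\neq0$ matters; the dimension $2K_1k^2/\rho_1^2$ is large because $K_1\sim1/J$, as shown below. Pinning is irrelevant in both cases.

In terms of orthonormal modes $u_k$, the ground state of a domain is $\exp[-(\pi/2K)\sum_kk\,u_k^2]$. Changing $J$ changes the filling of the domain at the rate $\rho'$ set by the coexistence curve. This displaces the Gaussian, and
\begin{equation}
\chi=\frac\pi{2K}\sum_kk\,\big(\partial_J\langle u_k\rangle\big)^2.
\end{equation}
Changes of $K$ add only terms of order $L$. For a central domain of length $\ell$ with two free ends, $\partial_J\langle u\rangle=\rho'(x-\ell/2)$. Its cosine coefficients are $-2\sqrt{2/\ell}\,\rho'/k^2$ at $k=n\pi/\ell$ with $n$ odd. Hence
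\begin{equation}
\chi=\frac{7\zeta(3)}{2\pi^2}\,\frac{\rho'^2\ell^2}{K}.\label{plateau}
\end{equation}
For a domain attached to a wall, the modes $k=(n+\frac12)\pi/\ell$ give twice this value.

The domain lengths are proportional to $L$, so $\chi\propto L^2$ {\it throughout the coexistence window}. At the edges of the window, nucleation of a domain may add a narrow avoided crossing. That is a first-order feature and does not define a critical exponent.

Near $W=5/2$, every factor in Eq.~\eqref{plateau} follows from Sec.~\ref{SC}. A phase twist of $\Phi_p$ in Eq.~\eqref{xxz} gives $D=16J^2p_0(1-p_0)$, and $1/\kappa=J^4f''(p_0)/4$. Thus
\begin{equation}
K=\frac\pi J\sqrt{\frac{126(1-p_0)}{701}},\quad\rho'=\frac{42s}{701J},\quad\ell=\frac L{2p_0}.
\end{equation}
Taking $L\to\infty$ first, we find $\chi\simeq0.035\,L^2/J_c$ just above the line \eqref{Jc}. Table~\ref{T2} collects the results.

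\begin{table}
\begin{tabular}{l|cc}
\hline
regime & \hspace{0.2cm}form of $\chi$\hspace{0.2cm} & power of $L$\\
\hline\hline
continuous, $v_I<v$ & Eq.~\eqref{cont} & $2$\\
PSF-SF coexistence, $v_I>v$ & Eq.~\eqref{plateau} & $2$\\
droplet, $W\to5/2$ & Eq.~\eqref{plateau} & $2$\\
fixed line, if it exists & Eq.~\eqref{master} & $3-z<2$\\
\hline
\end{tabular}
\caption{Large-$L$ behavior of the fidelity susceptibility in the possible regimes.}\label{T2}
\end{table}

Free boundary conditions also mean that phonons are totally reflected at an interface. A phase-separated chain is then not one conformal segment, and fitting its entanglement entropy to that form does not measure a central charge. This may contribute to the values ${\cal C}<1$ reported at small $W$ \cite{Sowinski}, but we have not shown that it does.

\section{Conclusions}

We have constrained the critical behavior of the attractive Bose-Hubbard chain with three-body repulsion without finite-size extrapolation. The repulsion changes the location of the boundary of the pair superfluid and the type of transition found there. It does not produce fidelity exponents above $2$. The power is $2$ at the continuous transition and in coexistence, and the dependence on $W$ resides in the factors given by Eqs.~\eqref{cont} and \eqref{plateau}.

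These results differ in status. Equations \eqref{thm1} and \eqref{thm2} are proved for the lattice Hamiltonian. Equations \eqref{eos} and \eqref{Jc} follow from a controlled expansion in $J$, for which we have not given remainder bounds. The statements about $\chi$ rely on the field theory and on the assumptions listed in Sec.~\ref{FT}.

Several questions remain open. We have not proved that $U_c$ is strictly negative, or that pair correlations decay algebraically. We have not computed $v_I/v$ for $W\ge4$, so we cannot say whether the transitions studied in Ref.~\cite{Sowinski} are continuous or weakly first order. The fidelity exponent is the same in both cases, and a calculation of the two velocities would distinguish them. The three-loop flow near equal velocities is also unknown.

\end{document}
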